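\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Excluding observables polynomial in the momenta of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that vacuum general relativity in a closed universe has no non-trivial Dirac observable which is polynomial in the gravitational momenta. Every smooth observable of this kind is locally constant on the solutions without Killing fields. The degree is arbitrary, and the coefficients may be distributions depending non-locally on the metric. The result holds in every spatial dimension $n\geq3$ and for every cosmological constant. The earlier theorems of Kucha\v{r} and of Torre covered, respectively, observables linear in the momenta and integrals of local densities.
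\end{abstract}

\section{Introduction}

In vacuum general relativity, a Lorentzian metric $\bg$ in $n+1$ dimensions obeys
\begin{equation}\label{einstein}
\mathbf{Ric}=\frac{2\Lambda}{n-1}\,\bg .
\end{equation}
Solutions related by a diffeomorphism describe the same physics. The problem of observables asks for functions of the data at one instant which depend only on the resulting space-time, and not on the choice of instant. We study it for a closed connected spatial manifold $\Sigma$ of dimension $n\geq3$. The space-time metric, its curvature and its perturbations are written in bold.

In the canonical formalism \cite{ADM}, a point of phase space is a smooth pair $u=(g_{ab},\pi^{ab})$, consisting of a Riemannian metric and a symmetric tensor density. The extrinsic curvature is
\[
K=G\pi,\qquad (G\pi)_{ab}=\frac1{\sqrt g}\Big(\pi_{ab}-\frac{\tr\pi}{n-1}\,g_{ab}\Big).
\]
The constraints $\Phi(u)$, smeared with a lapse and shift $\nu=(N,Y)$, are
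\begin{equation}\label{H}
H_\nu(u)=\langle\nu,\Phi(u)\rangle=\int_\Sigma N\big(\pi\cdot G\pi-\sqrt g\,(R-2\Lambda)\big)+\pi\cdot\Lie_Yg ,
\end{equation}
and the constraint surface is $\CC=\Phi^{-1}(0)$. We write variations of $u$ as $v=(h,q)$. The symplectic form is $\Omega(v,v')=\int(h\cdot q'-q\cdot h')$. The Hamiltonian vector field of $H_\nu$, defined by $DH_\nu[v]=\Omega(\XX_\nu,v)$, is
\begin{equation}\label{X}
\XX_\nu(u)=\Big(2NK+\Lie_Yg,\ \ \sqrt g\,(\nabla^a\nabla^bN-g^{ab}\Delta N)+\Lie_Y\pi^{ab}+N(\cdots)^{ab}\Big).
\end{equation}
The dots stand for $-\sqrt g\,(R^{ab}-\frac12Rg^{ab})$ plus terms without derivatives. These vector fields deform the slice inside space-time. The constraints are first class, which means that $D\Phi[\XX_\nu]=0$ on $\CC$.

A function $F$ on phase space is a \emph{Dirac observable} if its Poisson brackets with the constraints vanish weakly:
\begin{equation}\label{dirac}
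\{F,H_\nu\}=DF[\XX_\nu]=0\quad\text{on }\CC,\quad\text{for all }\nu .
\end{equation}
Constants and multiples of the constraints are trivial examples.

The Hamiltonian \eqref{H} has the form of a kinetic energy plus a potential. For mechanical systems of this form, the classical place to look for conserved quantities is among polynomials in the momenta. Degree one corresponds to symmetries of the configuration space. Higher degrees correspond to hidden symmetries, such as the Runge--Lenz vector or Carter's constant. Polynomials in $\pi$ are also the functions which formally become differential operators of finite order on wave functionals of the metric. In 1981 Kucha\v{r} showed that gravity has no observables of degree one \cite{Kuchar}. The question we answer here is whether it has any of higher degree.

\section{Observables of Finite Degree}

Phase space carries the $C^\infty$ topology. A function on an open subset $\UU$ is \emph{smooth} if all its directional derivatives $D^kF(u)(v_1,\dots,v_k)$ exist and are jointly continuous. Its functional derivatives are then distributions, and we assume no further regularity for them. The functions we have in mind are
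\begin{equation}\label{poly}
F(g,\pi)=\sum_{k=0}^d\int_{\Sigma^k}F^{(k)}_{a_1b_1\cdots a_kb_k}[g](x_1,\dots,x_k)\,\pi^{a_1b_1}(x_1)\cdots\pi^{a_kb_k}(x_k),
\end{equation}
where the kernels may depend on the metric everywhere on $\Sigma$.

We need less than \eqref{poly}. Call a variation $(0,q)$ \emph{vertical}, and abbreviate it to $q$. We say that $F$ has \emph{degree at most $d$} if
\begin{equation}\label{degree}
D^{d+1}F(u)(q_0,\dots,q_d)=0
\end{equation}
for all $u\in\UU$ and all vertical variations with pairwise disjoint supports. By the Leibniz rule, functions of finite degree form an algebra. It contains \eqref{poly}. It also contains every integral of a smooth local density, polynomial or not, since these have degree at most one.

At a point $u$ we write
\[
C=D\Phi(u),\qquad \Gamma\nu=\XX_\nu(u),\qquad T_u=\ker C .
\]
For $O\subset\Sigma$ open, $T_u(O)$ denotes the elements of $T_u$ with compact support in $O$. A point $u\in\CC$ is \emph{regular} if $\Gamma$ is injective, which is equivalent to the absence of Killing fields in its development \cite{Moncrief}. Near such a point $\CC$ is a manifold with tangent space $T_u$.

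\begin{theorem}\label{main}
Let $\Sigma$ be closed, of dimension $n\geq3$, and let $\Lambda\in\mathbb R$. Let $F$ be a smooth real function of finite degree on an open subset $\UU$ of phase space, satisfying \eqref{dirac} on $\CC\cap\UU$. Then $DF(u)$ vanishes on $T_u$ at every regular point $u\in\CC\cap\UU$. Hence $F$ is locally constant on the set of these points.
\end{theorem}

The proof rests on three statements. The first allows us to localize solutions of the linearized constraints.

\begin{lemma}\label{generic}
The regular points contain an open dense set of points, called \emph{generic}, with the following properties.
\begin{enumerate}
\item[(i)] $K$ is nowhere proportional to $g$.
\item[(ii)] The equation $\Gamma\nu=0$ has no non-zero solution on any open subset of $\Sigma$.
\item[(iii)] For all $u$ in a phase space neighbourhood of a generic point, $C$ has a right inverse $S$ which is a differential operator. Its coefficients at $x$ are smooth functions of $x$ and of a finite jet of $u$ at $x$.
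\end{enumerate}
\end{lemma}

Thus $\Pi=1-SC$ is a projection onto $T_u$ which does not enlarge supports. Given a partition of unity $\{\chi_j\}$, every $v\in T_u$ splits into localized elements of $T_u$:
\begin{equation}\label{partition}
v=\sum_j\Pi(\chi_jv).
\end{equation}

The second statement extends \eqref{degree} from vertical variations to all solutions of the linearized constraints. Consider the property
\begin{quote}
$(\mathrm M_m)$\quad At every generic $u\in\CC\cap\UU$, we have $D^mF(u)(v_1,\dots,v_m)=0$ for all $v_1,\dots,v_m\in T_u$ with pairwise disjoint supports.
\end{quote}

\begin{proposition}\label{multi}
An observable of degree at most $d$ has property $(\mathrm M_{d+1})$.
\end{proposition}

The third statement lowers $m$.

\begin{proposition}\label{additive}
Let $F$ be smooth near a generic point $u_0$, and let $O\subset\Sigma$ be open. Suppose that at all $u\in\CC$ near $u_0$,
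\begin{equation}\label{hyp}
DF[\XX_\nu]=0,\qquad D^2F(v,w)=0,
\end{equation}
whenever $\nu$ has compact support in $O$ and $v,w\in T_u(O)$ have disjoint supports. Then $DF(u_0)$ vanishes on $T_{u_0}(O)$.
\end{proposition}

\paragraph*{Proof of Theorem \ref{main}.}
Assume $(\mathrm M_{m+1})$ with $m\geq1$. Take a generic $u_0$ and $v_1,\dots,v_m\in T_{u_0}$ with disjoint supports. The vector fields $\hat v_j(u)=\Pi(u)v_j$ are tangent to $\CC$, and $\hat v_j$ involves $u$ only along the support of $v_j$. Regarding vector fields as derivations, set
\[
F'=\hat v_2\cdots\hat v_mF=D^{m-1}F(\hat v_2,\dots,\hat v_m).
\]
Let $O$ be the complement of the supports of $v_2,\dots,v_m$. For $m=1$ this means $F'=F$ and $O=\Sigma$.

If $\nu$ is supported in $O$, then $\XX_\nu$ commutes with the $\hat v_j$, so $\XX_\nu F'=\hat v_2\cdots\hat v_m\XX_\nu F$ vanishes on $\CC$. The second condition in \eqref{hyp} holds for $F'$ by $(\mathrm M_{m+1})$. Proposition \ref{additive} gives $DF'(u_0)[v_1]=0$, which is $(\mathrm M_m)$.

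Starting from Proposition \ref{multi}, we descend to $(\mathrm M_1)$. This says that the restriction of $F$ to the manifold of regular points has zero derivative at generic points. By density and continuity, the derivative vanishes at all regular points. \done

\subsection*{Comparison to earlier work}

Two results are closest to ours. Kucha\v{r} \cite{Kuchar} allowed non-local dependence on the metric, but treated observables linear in the momenta. Torre \cite{Torre} allowed any dependence on the momenta, but treated single integrals of local densities. His proof uses the classification of local generalized symmetries of the four dimensional vacuum equations \cite{AT}. That classification does not apply to \eqref{poly}, which generates non-local transformations. Both classes have degree at most one in the sense of \eqref{degree}. We use neither theorem in our proof.

Other results concern different classes of functions. Panagiotopoulos, Sparling and Christodoulou \cite{PSC} exclude Borel definable observables which are complete on a sufficiently rich family of space-times. This does not exclude any individual non-constant observable. Niedermaier and Sedighi Jafari \cite{NS} construct ultralocal observables of velocity dominated gravity, and outline an expansion which leads from them to observables of Einstein gravity. Theorem \ref{main} implies that no such construction can produce an exact, smooth, non-trivial observable of finite degree.

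Several of our techniques come from elsewhere. The second condition in \eqref{hyp} is a constrained version of the additivity property used to characterize local functionals \cite{BDF,BDLR}. The generic absence of local Killing data near regular points is due to Beig, Chru\'sciel and Schoen \cite{BCS}. Lemma \ref{generic} is a pointwise form of it, combined with Gromov's principle that generic underdetermined operators have differential right inverses \cite{Gromov}. See also \cite{Delay} for differential operators producing solutions of the linearized constraints. Isolating the terms of highest derivative order, and then descending in that order, is the method of \cite{AT}, and is applied to brackets of Hamiltonian constraints by Gomes and Shyam \cite{GS}. We apply it to the second variation of \eqref{dirac}, by the transport argument familiar from Egorov's theorem. The obstruction we find at the highest order has the form of Weinberg's soft graviton factor \cite{Weinberg}.

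\section{Generic Data}

\subsection{Standard facts}\label{facts}

\paragraph*{The constraint manifold.}
At a regular point, $C$ has a continuous right inverse, and there is a smooth chart of phase space in which $\Phi$ is a linear projection \cite{Moncrief,FMM}. This follows by applying the inverse function theorem to $(v,\nu)\mapsto(v,\Phi(u+v+C^*\nu))$, with $v\in T_u$, in Sobolev spaces. The operator $CC^*$ is invertible and elliptic in the sense of Douglis and Nirenberg, and elliptic regularity gives the $C^\infty$ statement.

We record a consequence which is evident in this chart. Let $\hat u(t_1,\dots,t_p)$ be a polynomial, possibly with complex coefficients, such that $\hat u(0)$ is regular. Evaluate smooth functions on $\hat u$ by Taylor expansion modulo $t_1^2,\dots,t_p^2$. If $f$ is smooth and vanishes on $\CC$ near $\hat u(0)$, then
\begin{equation}\label{formal}
\Phi(\hat u)\equiv0\quad\Longrightarrow\quad f(\hat u)\equiv0 .
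\end{equation}

\paragraph*{The Cauchy problem.}
Each $u\in\CC$ has a vacuum development $\bg=-dt^2+g(t)$ on a slab $M=[-\epsilon,\epsilon]\times\Sigma$. A smooth finite dimensional family of data through $u$ has, for small parameters, a smooth family of developments on the same slab. Two linearized solutions with the same Cauchy data differ by some $\Lie_Z\bg$ \cite{CB,FMM}. Hence, if $u$ is regular, any finitely many real linearized solutions are the first derivatives of a family of vacuum metrics, near any compact subset of the interior of $M$.

\paragraph*{High frequency waves.}
A family of fields depending on $\lambda\geq1$ is \emph{moderate} if each $C^k$ norm is bounded by a power of $\lambda$. It is \emph{negligible} if each $C^k$ norm is $O(\lambda^{-j})$ for all $j$. By Borel's lemma, a formal series $e^{i\lambda\varphi}\sum\lambda^{-j}a_j$ with amplitudes supported in a fixed compact set is the expansion of a moderate family supported in that set. Formal identities then hold up to negligible terms.

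Let $\zeta$ be a non-zero null covector, and choose a null $\zeta'$ with $\langle\zeta,\zeta'\rangle=-1$. A \emph{polarization} is a non-zero, real, symmetric, trace-free tensor $e$ annihilating $\zeta$ and $\zeta'$. Polarizations exist because $n\geq3$. We need the following exact version of geometric optics \cite{Isaacson,CB}.

\begin{lemma}\label{waves}
Let $u$ be regular, let $\zeta$ be null at $x\in\Sigma$, and let $e$ be a polarization. There is a moderate family of complex linearized solutions on $M$ which near $x$ has an expansion $\bh_\lambda\sim e^{i\lambda\varphi}\sum\lambda^{-j}e_j$, with $d\varphi(x)=\zeta$ and $e_0(x)=e$.
\end{lemma}

\noindent\emph{Proof.}
Put $\beta\bh=\operatorname{div}(\bh-\frac12\bg\tr\bh)$. The linearization of \eqref{einstein} is $\mathcal W\bh+\operatorname{sym}\nabla\beta\bh=0$, where $\mathcal W$ is a wave operator. Moreover $\beta\mathcal W=\mathcal W'\beta$ for another wave operator $\mathcal W'$.

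Solve the eikonal equation near $x$ with $d\varphi(x)=\zeta$. The amplitudes of a formal solution of $\mathcal W\bh=0$ obey transport equations, and their values on $\Sigma$ are free. The symbol of $\beta$ is surjective. We can therefore choose these values recursively, supported near $x$ and with $e_0(x)=e$, so that the amplitudes of $\beta\bh$ vanish on $\Sigma$. The latter obey the transport equations of $\mathcal W'$, so they vanish identically.

Solve $\mathcal W\bh=0$ exactly, with the Cauchy data of a Borel sum. By energy estimates, the solution is moderate on $M$ and has the given expansion for small $t$, and $\beta\bh$ is negligible. The linearized constraints thus hold up to a negligible error, which we remove with the right inverse of $C$. A further negligible change in the time derivatives of the lapse and shift makes $\beta\bh=0$ on $\Sigma$. The gauge condition then propagates, and the solution of $\mathcal W\bh=0$ with the corrected data is the required family. \done

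\subsection{Proof of Lemma \ref{generic}}

Write $j^k$ for the $k$-jet. We call $u\in\CC$ generic if (i) holds and if, for some $k$ and every $x\in\Sigma$,
\begin{equation}\label{nokid}
j^k(\Gamma\nu)(x)=0\quad\Longrightarrow\quad j^1\nu(x)=0 .
\end{equation}
This implies (ii).

\paragraph*{The right inverse.}
The second component of \eqref{X} determines $\nabla\nabla N$ in terms of $\Gamma\nu$ and $j^1\nu$. The derivative of the first component determines $\nabla\nabla Y$, as for Killing's equation. Differentiating repeatedly, we obtain
\[
j^{k+2}\nu=A_1\,j^1\nu+A_2\,j^{k+1}(\Gamma\nu),
\]
where $A_1y$ is a jet extending the $1$-jet $y$. Substituting this into $\Gamma\nu$ gives
\[
j^k(\Gamma\nu)=Q\,j^1\nu+A_3\,j^{k+1}(\Gamma\nu),\qquad Qy=j^k\Gamma(A_1y).
\]
The bundle maps $A_i$ and $Q$ depend smoothly on a finite jet of $u$, whether or not $u\in\CC$.

By \eqref{nokid}, $Q$ is injective at every point, and it remains so for nearby $u$. Applying $(Q^*Q)^{-1}Q^*$ expresses $j^1\nu$ as a differential operator acting on $\Gamma\nu$. So \eqref{nokid} is an open condition, and $\Gamma$ has a differential left inverse. Since $\langle\nu,Cv\rangle=\Omega(\Gamma\nu,v)$, taking adjoints gives (iii). Condition (i) is also open, so it remains to prove that each condition is dense among regular points.

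\paragraph*{Density of (i).}
Deform the slice to a graph $t=f(x)$. At a point where $f$ and $df$ vanish, the trace-free part of $K$ changes to first order by the trace-free Hessian of $f$, which is arbitrary. By compactness, a finite dimensional family of graphs makes the trace-free part of $K$ transverse to zero. It is a section of a bundle of rank $\frac12n(n+1)-1>n$. By Sard's theorem it has no zeros for almost all small parameters.

\paragraph*{Density of \eqref{nokid}.}
Let $\mathcal S$ be the compact manifold of triples $(x,Z,A)$, where $x\in\Sigma$, $Z$ is a space-time vector at $x$, $A$ is a two-form at $x$, and $(Z,A)$ has unit length in an auxiliary positive metric. Let $A$ act on tensors as an infinitesimal Lorentz transformation, and set
\[
\Psi_j=\nabla_Z\nabla^j\mathbf{Riem}+A\cdot\nabla^j\mathbf{Riem},\qquad j\geq1 .
\]
Here $\nabla$ is the space-time connection. Thus $\Psi_j$ is the Lie derivative of $\nabla^j\mathbf{Riem}$ at $x$ along a vector field with value $Z$ and derivative $A$.

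Fix $(x,Z,A)$ and vary the metric by the wave of Lemma \ref{waves}. To leading order, the variation of $\nabla^j\mathbf{Riem}$ is a non-zero multiple of $\lambda^{j+2}\zeta^{\otimes j}\otimes w$, where $w=\zeta\wedge e\wedge\zeta\neq0$. There are two cases.
\begin{itemize}
\item If $Z\neq0$, choose $\zeta(Z)\neq0$. Then $\delta\Psi_j$ grows exactly like $\lambda^{j+3}$.
\item If $Z=0$, choose $\zeta$ with $A\zeta$ not parallel to $\zeta$. This is possible because a linear map preserving every null line is a scalar. Then $A\cdot(\zeta^{\otimes j}\otimes w)\neq0$, as one sees by contracting the first index with a vector which annihilates $\zeta$ but not $A\zeta$. So $\delta\Psi_j$ grows exactly like $\lambda^{j+2}$.
\end{itemize}
The growth rates are distinct for distinct $j$. Hence $\bh\mapsto(\delta\Psi_j)_{j\geq1}$ has infinite rank on linearized solutions.

By compactness, there are an integer $l$ and a finite dimensional family of vacuum metrics $\bg_s$ for which the $s$-derivative of $(\Psi_1,\dots,\Psi_l)$ has rank greater than $\dim\mathcal S$ at every point of $\mathcal S$. The common zeros, in the variables $(s,x,Z,A)$, then lie locally in submanifolds of dimension less than the number of parameters. For almost all small $s$ there are therefore no zeros.

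The data of such a metric satisfy \eqref{nokid}. Indeed, extend $\nu$ to a vector field $Z$ with $(\Lie_Z\bg)(\partial_t,\cdot)=0$ in Gaussian coordinates. Then $\Lie_Z\bg$ solves the linearized evolution equations with initial data $\Gamma\nu$. If $\Gamma\nu$ vanishes at $x$ to a sufficiently high order, depending only on $l$, then $\Lie_Z\bg$ vanishes at $x$ to order $l+2$. So $\nabla Z(x)$ is antisymmetric and $\Psi_1=\dots=\Psi_l=0$. This forces $Z(x)=0$ and $\nabla Z(x)=0$. \done

\section{Separation of Distant Regions}

In this section we prove Proposition \ref{multi}. The metric component of $\XX_{(N,0)}$ is $2NG\pi$, which is linear and ultralocal in $\pi$. Differentiating \eqref{dirac} along variations of $\pi$ therefore trades a metric derivative of $F$ for terms containing a momentum derivative. We make this trade in $m=d+1$ disjoint regions at once. The variations must respect the constraints, and we construct them from rapid oscillations.

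Let $u$ be generic. By \eqref{partition}, we may assume that $v_1,\dots,v_m$ are supported in disjoint balls which are as small as we please.

\subsection{Variations of the momentum in one ball}

Consider one ball and its variation $v$, with metric component $h$. Since $K\neq0$, we can choose coordinates on the ball such that the restriction of $K$ to the level sets of each of $x^1,x^2,x^3$ is nowhere zero.

Fix $l\in\{1,2,3\}$, and call a symmetric tensor density $\tau^{ab}$ \emph{transverse} if $\tau^{al}=0$. On transverse densities, $\tau\cdot G\tau$ is a positive multiple of the squared norm of the trace-free part of $\tau$ along the level set. It vanishes only on a line. The transverse densities with $K\cdot\tau=0$ form a space of dimension $\frac12n(n-1)-1\geq2$. On a small ball there is thus a smooth transverse $\tau$ with
\begin{equation}\label{tau}
K\cdot\tau=0,\qquad\tau\cdot G\tau>0 .
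\end{equation}

For each $l$ we seek formal series
\[
q_l=e^{i\lambda x^l}\sum_j\lambda^{-j}q_{l,j},\qquad
q'_l=e^{i\lambda x^l}\sum_j\lambda^{-j}q'_{l,j},\qquad
z_l=e^{2i\lambda x^l}\sum_j\lambda^{-j}z_{l,j}
\]
which are divergence-free and satisfy
\begin{equation}\label{fibre}
K\cdot q_l=K\cdot q'_l=0,\qquad K\cdot z_l+q_l\cdot Gq'_l=0 .
\end{equation}
These are the constraints for $(g,\pi+tq_l+t'q'_l+tt'z_l)$ modulo $t^2$ and $t'^2$. We also require
\begin{equation}\label{sumz}
\sum_{l=1}^3z_{l,0}=\tfrac12G^{-1}h,\qquad \sum_{l=1}^3z_{l,j}=0\quad(j\geq1).
\end{equation}

At each order, the divergence condition determines the $(a,l)$ components of an amplitude from the preceding amplitude, and leaves a transverse term free. Let $\chi$ be a cutoff in the ball which equals one near the support of $h$. We solve for the three series in turn.

First take $q_{l,0}=\chi\tau$. Since $K$ does not annihilate all transverse densities, we can arrange $K\cdot q_{l,j}=0$ at every order.

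Next, every symmetric density is a sum of three which are transverse for $l=1,2,3$ respectively: assign the component $(a,b)$ to some $l\notin\{a,b\}$. The free terms in the $z_{l,j}$ can therefore be used to satisfy \eqref{sumz}. All $z_{l,j}$ are then supported in the support of $h$.

Finally, the conditions on $q'_{l,j}$ prescribe its $(a,l)$ components, the value of $K\cdot q'_{l,j}$ and the value of $\tau\cdot Gq'_{l,j}$. These linear conditions are independent by \eqref{tau}. We can solve them with support in the support of $h$.

Now pass to Borel sums, and put $N_l=\chi e^{-2i\lambda x^l}$. By \eqref{sumz},
\begin{equation}\label{recover}
h-\sum_l2N_l\,Gz_l\quad\text{is negligible.}
\end{equation}
To satisfy the constraints exactly, define
\[
\tilde q_l=\Pi q_l,\qquad\tilde q'_l=\Pi q'_l,\qquad
\tilde z_l=z_l-S\big(Cz_l+D^2\Phi(\tilde q_l,\tilde q'_l)\big).
\]
The corrections are negligible and supported in the ball, and
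\begin{equation}\label{exact}
\Phi(u+t\tilde q_l+t'\tilde q'_l+tt'\tilde z_l)\equiv0\pmod{t^2,\,t'^2}.
\end{equation}

\subsection{Combining the balls}

Let $\partial_w$ be differentiation along the constant vector $w$, extended linearly to complex $w$. To each ball we associate the differential operator on phase space
\[
\mathcal A=\partial_v-\sum_{l=1}^3\big(\partial_{q_l}\partial_{q'_l}+\partial_{z_l}\big)\circ\XX_{(N_l,0)} .
\]
Let $\tilde{\mathcal A}$ be the same operator built from the corrected variations. Factors belonging to different balls commute, and do not differentiate each other's coefficients, because \eqref{X} is local. Continuity of the derivatives of $F$ at $u$ shows that
\[
(\mathcal A_1\cdots\mathcal A_mF)(u)-(\tilde{\mathcal A}_1\cdots\tilde{\mathcal A}_mF)(u)
\]
is negligible. We evaluate the two terms separately.

For any smooth $f$, the Leibniz rule gives
\[
(\mathcal Af)(u)=Df\Big[\Big(h-\sum_l2N_l\,Gz_l,\ 0\Big)\Big]+\cdots .
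\]
Each omitted term is a derivative of $f$ on moderate arguments supported in the ball, at least one of which is vertical. Here we used that the metric component of $\XX_{(N,0)}$ is linear in $\pi$. Consequently, each term of $(\mathcal A_1\cdots\mathcal A_mF)(u)$ either has a negligible argument, by \eqref{recover}, or has a vertical argument in each of the $d+1$ balls. Terms of the second kind vanish by \eqref{degree} and its derivatives. So this expression is negligible.

On the other hand, $(\tilde{\mathcal A}_1\cdots\tilde{\mathcal A}_mF)(u)$ is the sum of $D^mF(u)(v_1,\dots,v_m)$ and of terms containing at least one $\XX$. In such a term, let all the $\XX$ act on $F$ first. The resulting function $f$ vanishes on $\CC$ near $u$, because $F$ is an observable and the $\XX$ are tangent to $\CC$. The term is then a coefficient of $f(\hat u)$, where $\hat u-u$ equals either $t_iv_i$ or $t_i\tilde q_l+t'_i\tilde q'_l+t_it'_i\tilde z_l$ in the $i$-th ball. The balls are disjoint, so $Cv_i=0$ and \eqref{exact} give $\Phi(\hat u)\equiv0$. By \eqref{formal} the term vanishes.

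Thus $D^mF(u)(v_1,\dots,v_m)$ is negligible. It does not depend on $\lambda$, so it is zero. \done

\section{Computing the Second Variation of the Bracket}

We turn to Proposition \ref{additive}. Fix a coordinate ball $U$ with compact closure in $O$. By \eqref{partition}, it suffices to show that $DF(u_0)$ vanishes on $T_{u_0}(U)$. We work in a neighbourhood $\UU$ of $u_0$ on which $S$ is defined, and in which all points of $\CC$ are generic and satisfy \eqref{hyp}. By joint continuity we may also assume that $D^2F(u)(v,w)$ is bounded by a multiple of $\|v\|_{C^k}\|w\|_{C^k}$, with $k$ independent of $u\in\UU$.

For $u\in\CC\cap\UU$, the kernel of the bilinear form $D^2F(\Pi v,\Pi w)$ on $U\times U$ is supported on the diagonal. By \cite[Theorem 2.3.5]{Hormander},
\[
D^2F(\Pi v,\Pi w)=\langle v,Bw\rangle ,
\]
where $B$ is a real, formally self-adjoint differential operator on $U$ with distributional coefficients. Its order is bounded uniformly in $u$. The coefficients are recovered by applying $B$ to polynomials, so they vary smoothly in any smooth family of data.

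In this section we show that the transformation generated by $F$ preserves the light cones over $U$, up to a diffeomorphism.

\subsection{The evolution equations}

Choose $\chi\in C_c^\infty(O)$ equal to one on $U$. Let $u_t$ be the data on the graph of $t\chi$ in the development of $u$, for $t$ so small that $u_t\in\UU$. Then $\dot u_t=\XX_{\nu_t}(u_t)$, where $\nu_t$ is supported in $O$ and equals $(1,0)$ on $U$. All objects below are evaluated at $u_t$ and restricted to $U$. Write $L=D\XX_{(1,0)}$ for the linearized evolution operator. Differentiating the first class property along $\CC$ gives
\begin{equation}\label{propagate}
(\dot C+CL)\Pi=0 .
\end{equation}

For fixed $t$, the function $f=DF[\XX_{\nu_t}]$ vanishes on $\CC$. Define distributions $X=(\gamma,\varpi)$ and $\mu=(\mu^0,\mu^a)$ by
\[
DF[v]=\Omega(X,v),\qquad \mu=Df\circ S .
\]
Both are smooth in $t$. Since $Df\circ\Pi=0$, we have $Df[v]=\langle\mu,Cv\rangle=\Omega(\Gamma\mu,v)$. The first condition in \eqref{hyp}, and the identity $Df[v]=D^2F(\dot u,v)+DF[Lv]$, give
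\[
CX=0,\qquad \dot X=LX+\Gamma\mu .
\]
These are the linearized ADM equations, with $\mu$ as the perturbation of the lapse and shift. Therefore
\begin{equation}\label{bigX}
\bX=-2\mu^0dt^2+2\mu_a\,dx^adt+\gamma_{ab}\,dx^adx^b
\end{equation}
is a distributional solution of the linearized Einstein equations on $(-\epsilon,\epsilon)\times U$.

We need two identities for $B$. Differentiating $DF[\XX_\nu]=0$ along $w\in T_u(U)$ gives
\begin{equation}\label{gaugeB}
\langle\Gamma\nu,Bw\rangle=D^2H_\nu(X,w)
\end{equation}
for $\nu$ supported in $U$. Next take $v,w\in T_u(U)$ and apply \eqref{formal} to $u+t_1v+t_2w-t_1t_2SD^2\Phi(v,w)$. This gives $D^2f(v,w)=D^2H_\mu(v,w)$. The Leibniz rule gives
\[
D^2f(v,w)=D^3F(\dot u,v,w)+D^2F(Lv,w)+D^2F(v,Lw)-D^3H_{(1,0)}(X,v,w).
\]
By \eqref{propagate}, the linearized constraints are preserved when $\dot v=Lv$ and $\dot w=Lw$. The first three terms are therefore the time derivative of $\langle v,Bw\rangle$ under this evolution. We arrive at
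\begin{equation}\label{evolveB}
\Pi^*(\dot B+L^*B+BL-V)\Pi=0,\qquad
\langle v,Vw\rangle:=D^2H_\mu(v,w)+D^3H_{(1,0)}(X,v,w).
\end{equation}
Thus $V$ is the variation of the quadratic Hamiltonian $D^2H_\nu$ when the background changes by $\bX$.

Count each derivative, and each factor of $\pi$ or $q$, as one order. Every term of \eqref{H} has order at most two. So $V$ and the right hand side of \eqref{gaugeB} have order at most two in their smooth arguments, however high the order of $B$ may be.

\subsection{Restriction to the propagating modes}

Let $\xi$ be a spatial covector and $\omega=|\xi|_g$. A \emph{symbol} will mean a homogeneous finite sum of terms $c(t,x)\xi^\alpha\omega^j$, with $j\in\mathbb Z$. It is \emph{polynomial} if it can be written without negative powers of $\omega$, that is, if it is a polynomial in the null vector
\[
k=\omega\,\partial_t+\xi^a\partial_a .
\]
We use formal pseudodifferential operators, which are series of symbols of decreasing degree with the usual formulas for products and adjoints. The coefficients $c$ may be distributions in $x$, provided that in any product at most one factor has such coefficients. The identities of the calculus extend to this case by continuity. No convergence is needed.

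Take all tensor components in an orthonormal frame of $g(t)$, and parametrize variations by
\[
(h,q)=W(y_1,y_2)=\big(y_1,\ \tfrac12\sqrt g\,\omega\,y_2\big).
\]
The operator $C'=CW$ has order two. Its principal symbol is surjective, with kernel given by $\omega^2\tr y_1=y_1(\xi,\xi)$ and $y_2\xi=0$. The operator $\Gamma'=W^{-1}\Gamma$ has order one, with injective principal symbol
\[
(N,Y)\longmapsto\big(i(\xi\otimes Y+Y\otimes\xi),\ 2N(\omega g-\omega^{-1}\xi\otimes\xi)\big).
\]
By rotational covariance, the principal symbols of $C'C'^*$ and $\Gamma'^*\Gamma'$ have determinants which are positive functions times powers of $\omega$. Both operators are therefore invertible in our calculus. Since $C'\Gamma'=0$, the operator
\[
P=1-C'^*(C'C'^*)^{-1}C'-\Gamma'(\Gamma'^*\Gamma')^{-1}\Gamma'^*
\]
is a projection with $C'P=0$. Its principal symbol $\rho$ is the orthogonal projection onto pairs $(y_1,y_2)$ which are both transverse to $\xi$ and trace-free.

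On these pairs, the principal symbol of $W^{-1}LW$ sends $(y_1,y_2)$ to $\omega(y_2,-y_1)$. Write $\rho=\rho_++\rho_-$, where $\rho_\pm$ is the orthogonal projection onto the eigenspace $y_2=\mp iy_1$, of eigenvalue $\mp i\omega$. Each $\rho_\pm$ has rank $\kappa=\frac12(n+1)(n-2)>0$. Regarding $\rho_\pm$ as operators, set
\[
E=WP,\qquad E_\pm=E\rho_\pm .
\]
We have $CE=0$, so $\Pi E=E$. This allows us to insert $E_\pm$ into \eqref{propagate}, \eqref{gaugeB} and \eqref{evolveB}.

Let $\hat\omega=\frac12(\omega+\omega^*)$. The operator $\Theta_\pm=W^{-1}(LE_\pm-\dot E_\pm\pm iE_\pm\hat\omega)$ has order zero, and $C'\Theta_\pm=0$ by \eqref{propagate}. The definition of $P$ then gives
\begin{equation}\label{modes}
LE_\pm-\dot E_\pm=\mp iE_\pm\hat\omega+E\Theta_\pm+\Gamma\,\Xi_\pm,
\end{equation}
where $\Xi_\pm=(\Gamma'^*\Gamma')^{-1}\Gamma'^*\Theta_\pm$ has order $-1$. By \eqref{gaugeB}, pairing the last term with $BE_\pm$ yields an operator of order at most one. Put $B_{\alpha\beta}=E_\alpha^*BE_\beta$ for $\alpha,\beta=\pm$. Equations \eqref{evolveB} and \eqref{modes} give
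\begin{equation}\label{blocks}
\dot B_{\alpha\beta}+i\alpha\,\hat\omega B_{\alpha\beta}-i\beta\,B_{\alpha\beta}\hat\omega
+\Theta_\alpha^*E^*BE_\beta+E_\alpha^*BE\Theta_\beta=E_\alpha^*VE_\beta
\end{equation}
modulo operators of order at most one.

The right hand side has order two, and we now compute its $++$ symbol. The principal symbol of the Hermitian form $D^2H_\nu(\bar v,v)$ is
\[
\frac{2N}{\sqrt g}\,|q|^2+\frac{N\sqrt g}{2}\,\omega^2|h|^2+2\operatorname{Re}\big(i\,\xi(Y)\,\bar q\cdot h\big)+\cdots .
\]
Each omitted term contains two factors taken from $\tr h$, $h\xi$, $\tr q$ and their conjugates. We vary $(g,N,Y)$ by $(\gamma,\mu)$ at $N=1$, $Y=0$, and evaluate at $h=e$, $q=-\frac i2\sqrt g\,\omega e$, with $e$ transverse and trace-free. The omitted terms do not contribute. The variations of $\sqrt g$, and of the contractions in $|q|^2$ and $|h|^2$, cancel between the first two terms. What remains is
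\[
\sqrt g\,|e|^2\big(\mu^0\omega^2-\omega\mu^a\xi_a-\tfrac12\gamma(\xi,\xi)\big)=-\tfrac12\sqrt g\,|e|^2\,\bX(k,k).
\]
Since $|y_1|^2+|y_2|^2=2|e|^2$, the principal symbol of $E_+^*VE_+$ is $-\frac14\sqrt g\,\bX(k,k)\rho_+$.

\subsection{The equation at the highest derivative order}

Let $r\geq2$ be the least integer such that $E^*BE$ has order at most $r$ for every $u\in\CC\cap\UU$. Its symbol $b$ of degree $r$ is Hermitian, and $b=\rho b\rho$. At order $r+1$, equation \eqref{blocks} gives $\rho_+b\rho_-=0$. Since $E^*BE$ is a real operator, the block $\rho_-b\rho_-$ is determined by $b_+=\rho_+b\rho_+$, through complex conjugation and $\xi\mapsto-\xi$. So $b=0$ if $b_+=0$.

Let
\[
\DD=\omega\Big(\partial_t+\frac{\partial\omega}{\partial\xi_a}\frac{\partial}{\partial x^a}-\frac{\partial\omega}{\partial x^a}\frac{\partial}{\partial\xi_a}\Big).
\]
This is differentiation along the affinely parametrized null geodesic with tangent $k$, and it preserves polynomial symbols. Let $\vartheta$ be the principal symbol of $\Theta_+$. At order $r$, the $++$ block of \eqref{blocks} is
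\[
\omega^{-1}\DD b_++\vartheta^*b_++b_+\vartheta=-\tfrac14\delta_{r,2}\,\sqrt g\,\bX(k,k)\rho_+ .
\]

We can eliminate $\vartheta$ by comparison with the symplectic form. The Hermitian form $i\Omega(\bar v,w)$ satisfies \eqref{gaugeB} with zero right hand side, and \eqref{evolveB} with $V=0$. Its principal symbol on the modes is $\sigma(\rho_+-\rho_-)$, where $\sigma=\frac12\sqrt g\,\omega$. The same calculation shows that $\sigma\rho_+$ solves the homogeneous version of the last equation. Put $a=b_+/\sigma$ and $c=\omega\vartheta+\DD\sigma/(2\sigma)$. Then
\begin{equation}\label{transport}
\DD a+c^*a+ac=-\tfrac12\delta_{r,2}\,\bX(k,k)\rho_+,\qquad \DD\rho_++c^*\rho_++\rho_+c=0 .
\end{equation}
For a projection, $\rho_+(\DD\rho_+)\rho_+=0$. The second equation therefore gives
\begin{equation}\label{unitary}
\rho_+(c+c^*)\rho_+=0 .
\end{equation}
Since $a=\rho_+a\rho_+$, the terms containing $c$ drop out when we take traces. The symbol $a$ has degree $r-1$. It may contain negative powers of $\omega$, and the next lemma removes them from its traces.

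\begin{lemma}\label{poles}
If $I$ is a scalar symbol and $\DD I$ is polynomial, then $I$ is polynomial.
\end{lemma}

\noindent\emph{Proof.}
Write $I=\omega^{-j}I_0$, with $I_0$ polynomial and $j\geq1$. Since $\DD\omega=-K(\xi,\xi)$,
\[
\omega^{j+1}\DD I=\omega\,\DD I_0+jK(\xi,\xi)I_0 .
\]
So $K(\xi,\xi)I_0$ is divisible by $\omega$. At each point, the polynomial symbols modulo $\omega$ form the ring $\mathbb C[\xi]/(|\xi|_g^2)$, which is an integral domain for $n\geq3$. The class of $K(\xi,\xi)$ is non-zero by Lemma \ref{generic}(i). In each degree, multiplication by this class is thus an injective map of vector bundles, and so it is injective on distributional sections. Hence $\omega$ divides $I_0$, and we can lower $j$. \done

\subsection{The case $r>2$}

We show that this case cannot occur. Suppose that $r>2$, and choose $u\in\CC\cap\UU$ at which $a\neq0$.

We first check that $a$ is smooth. The symbol $\omega^ja$ is polynomial for some $j$, which can be chosen independently of $u$ because the order of $B$ is bounded. After multiplication by a power of $\omega$, equation \eqref{transport} is a homogeneous first order system in $(t,x)$ for the finitely many coefficients of $\omega^ja$. The system has smooth coefficients. Its principal symbol at a covector $\zeta\neq0$ is multiplication by $\zeta(k)$ and by a power of $\omega$, which is injective. So $a$ is smooth, by elliptic regularity.

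The same holds along any smooth curve $u_s$ in $\CC$ through $u$. We know that $s\mapsto a_s$ is smooth with values in distributions. Interior elliptic estimates, applied to $a_s$ and to its difference quotients, show that it is differentiable with values in $C^\infty$.

We may now form
\[
I=\tr(a^2),
\]
a real symbol of degree $\ell=2(r-1)>0$. It is non-zero at $t=0$, because $a$ is Hermitian. Equations \eqref{transport} and \eqref{unitary} give $\DD I=0$, and by Lemma \ref{poles} $I$ is polynomial. Thus $I$ is a polynomial first integral of the null geodesics over $U$. Moreover, it extends differentiably to a first integral $I_s$ for every smooth family of vacuum data through $u$. We will see that a gravitational wave prevents this.

Extend $I_s$ to a homogeneous polynomial in the space-time covector $p$, and put $\mathcal H_s=\frac12\bg_s^{-1}(p,p)$. With the Poisson bracket of $T^*M$, we have $\{\mathcal H_s,I_s\}=J_s\mathcal H_s$ for polynomials $J_s$. Differentiating at $s=0$, with $\bh=\partial_s\bg_s$, gives on the null cone
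\begin{equation}\label{persist}
\DD\,\delta I=\tfrac12\{\bh(p,p),I\}-\tfrac12J_0\,\bh(p,p).
\end{equation}
By Section \ref{facts} and covariance under diffeomorphisms, \eqref{persist} has a smooth polynomial solution $\delta I$ on $(-\epsilon,\epsilon)\times U$ for \emph{every} linearized solution $\bh$ on $M$. The pairs $(\bh,\delta I)$ form a Fr\'echet space which projects onto the space of linearized solutions. By the open mapping theorem, we can choose $\delta I$ so that its supremum on a given compact set is bounded by a fixed multiple of a fixed $C^j$ norm of $\bh$.

Choose $x\in U$ at $t=0$ and a null $\zeta$ with $I(x,\zeta)\neq0$. Insert the wave $\bh_\lambda$ of Lemma \ref{waves}. Then $\delta I_\lambda$ can be chosen to grow at most polynomially in $\lambda$ near $x$. The leading term on the right of \eqref{persist} is a non-zero constant times
\begin{equation}\label{leading}
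\lambda\,e^{i\lambda\varphi}\;e_0(p,p)\;d\varphi\cdot\partial_pI .
\end{equation}

Regard $\DD$ as a differential operator from polynomials of degree $\ell$ on the cone to those of degree $\ell+1$. Its symbol at $d\varphi$ is multiplication by $\langle d\varphi,p\rangle$, which is injective. The transposed operator $\DD^{\mathrm t}$ therefore has surjective symbol. Let $w_0$ be any section of the dual bundle, supported near $x$, which annihilates the multiples of $\langle d\varphi,p\rangle$. Solving recursively for the amplitudes, we obtain $w_\lambda\sim e^{-i\lambda\varphi}\sum\lambda^{-j}w_j$, with the same support, such that $\DD^{\mathrm t}w_\lambda$ is negligible.

Pair \eqref{persist} with $w_\lambda$ and integrate. The left side is negligible, so the integral of $w_0$ against the amplitude in \eqref{leading} vanishes. Since $w_0$ was arbitrary, that amplitude is a multiple of $\langle d\varphi,p\rangle$. At $x$ this says
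\begin{equation}\label{soft}
e(p,p)\;\zeta\cdot\partial_pI=\langle\zeta,p\rangle\,\eta(p)\qquad\text{on the null cone,}
\end{equation}
for some polynomial $\eta$.

Let $\theta$ be a unit covector orthogonal to $\zeta$ and $\zeta'$, and take the null covector $p=\zeta+s\theta+\frac12s^2\zeta'$. Then $e(p,p)=s^2e(\theta,\theta)$ and $\langle\zeta,p\rangle=-\frac12s^2$. Divide \eqref{soft} by $s^2$ and let $s\to0$. Euler's identity gives
\[
\eta(\zeta)=-2\ell\,I(x,\zeta)\,e(\theta,\theta).
\]
The left side does not depend on $\theta$. The right side takes both signs, because $e$ is non-zero and trace-free. This contradiction excludes $r>2$. \done

\subsection{The case $r=2$}

We now know that $r=2$. At every $u\in\CC\cap\UU$, the trace of \eqref{transport} gives
\[
\DD\tr a=-\tfrac\kappa2\,\bX(k,k).
\]
By Lemma \ref{poles}, $\tr a$ is a polynomial of degree one. Write it as $-\kappa\,\bg(Z,k)$, where the vector field $Z$ is smooth in $t$ and distributional in $x$. Since $\DD\,\bg(Z,k)=\frac12(\Lie_Z\bg)(k,k)$, the tensor $\bX-\Lie_Z\bg$ vanishes on all null vectors. Therefore
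\begin{equation}\label{conformal}
\bX=\Lie_Z\bg+\psi\,\bg
\end{equation}
for a distribution $\psi$ on $(-\epsilon,\epsilon)\times U$.

\section{Can an Observable Generate a Rescaling?}

The Cauchy data of $\Lie_Z\bg$ have the form $\Gamma\nu$, and $\Omega(\Gamma\nu,v)=\langle\nu,Cv\rangle=0$ for $v\in T_u(U)$. Only the last term of \eqref{conformal} can therefore contribute to $DF$ on $T_u(U)$.

Both $\bX$ and $\Lie_Z\bg$ solve the linearized equations, and hence so does $\psi\bg$. The variation of the Ricci tensor in this direction is $-\frac12\big((n-1)\nabla\nabla\psi+\bg\,\Box\psi\big)$. Inserting it into \eqref{einstein}, and using the trace to eliminate $\Box\psi$, we get
\[
\nabla\nabla\psi=-\frac{2\Lambda}{n(n-1)}\,\psi\,\bg .
\]
In particular $\psi$ is smooth.

\paragraph*{The case $\Lambda\neq0$.}
Here $\psi\bg$ is a constant multiple of $\Lie_{\nabla\psi}\bg$. So $\bX$ is pure gauge, and $DF$ vanishes on $T_u(U)$.

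\paragraph*{The case $\Lambda=0$.}
Here $\nabla\psi$ is parallel, and is in particular a Killing field. It vanishes by Lemma \ref{generic}(ii). So $\psi$ is a number $\psi(u)$. The Cauchy data of the perturbation $\bg$ are $(g,\frac{n-3}2\pi)$. For all $u\in\CC\cap\UU$ and $v=(h,q)\in T_u(U)$ we thus have
\begin{equation}\label{scale}
DF[v]=\psi(u)\,\alpha(v),\qquad \alpha(v)=\int_\Sigma\Big(g\cdot q-\frac{n-3}2\,\pi\cdot h\Big).
\end{equation}
Constant rescalings do map solutions to solutions. However, as noted in \cite{Torre}, they are not symplectic. Explicitly, $d\alpha=\frac{n-1}2\,\Omega$.

If $\alpha$ vanishes on $T_{u_0}(U)$, we are done. Otherwise pick $v_0\in T_{u_0}(U)$ with $\alpha(v_0)\neq0$. Then $\psi=DF[\Pi v_0]/\alpha(\Pi v_0)$ is smooth on $\CC$ near $u_0$. Take $v,w\in T_{u_0}(U)$ with $\alpha(v)=\alpha(w)=0$, and extend them to the vector fields $\hat v=\Pi v$ and $\hat w=\Pi w$. These fields and their commutator are tangent to $\CC$ and supported in $U$, so \eqref{scale} applies to all three. At $u_0$ we find
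\[
0=\hat v\hat wF-\hat w\hat vF-[\hat v,\hat w]F=\psi\,d\alpha(v,w)=\frac{n-1}2\,\psi\,\Omega(v,w).
\]

The form $\Omega(\Pi\,\cdot\,,\Pi\,\cdot\,)$ is given on $U$ by a differential operator with smooth coefficients. This operator is non-zero, since $i\Omega$ has the non-zero symbol $\sigma\rho_+$ on the modes $E_+$. It therefore has infinite rank, and $\Omega$ cannot vanish identically on a hyperplane of $T_{u_0}(U)$. Hence $\psi(u_0)=0$.

This proves Proposition \ref{additive}, and with it Theorem \ref{main}. \done

\section{Outlook}

We have shown that the dynamics of a closed vacuum universe has no hidden symmetry of finite degree in the momenta, local or not. Some restriction on $F$ is necessary, since there are gauge invariant quantities such as the volume of a slice of prescribed constant mean curvature. The theorem says that any smooth observable which is non-constant near a regular point has non-zero mixed momentum derivatives in arbitrarily many disjoint regions. This holds for every smooth extension off the constraint surface, and in every neighbourhood of that point.

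Three limits of the result should be noted. First, at data with Killing fields we obtain only what follows by continuity: $F$ is constant on the closure, in $\UU$, of each connected component of the regular points of $\CC\cap\UU$. Regular points are known to be dense among constant mean curvature data with $(\tr K)^2\geq2n\Lambda/(n-1)$ \cite{BCS}. Second, we have treated only the vacuum. With matter, internal symmetries give observables of degree one, and the natural question is whether their charges generate all observables of finite degree. Third, our hypothesis refers to the ADM momenta. It does not cover general rational functions of $\pi$, or polynomials in the triad with arbitrary dependence on a connection. Proposition \ref{additive} makes no use of that hypothesis, so it excludes any further class of observables for which some $(\mathrm M_m)$ can be established.

\begin{thebibliography}{99}

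\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, The dynamics of general relativity, in \emph{Gravitation: An Introduction to Current Research}, ed. L. Witten (Wiley, 1962).

\bibitem{Kuchar} K. Kucha\v{r}, General relativity: dynamics without symmetry, J. Math. Phys. \textbf{22} (1981) 2640.

\bibitem{Moncrief} V. Moncrief, Spacetime symmetries and linearization stability of the Einstein equations I, J. Math. Phys. \textbf{16} (1975) 493.

\bibitem{Torre} C. G. Torre, Gravitational observables and local symmetries, Phys. Rev. D \textbf{48} (1993) R2373, arXiv:gr-qc/9306030.

\bibitem{AT} I. M. Anderson and C. G. Torre, Classification of local generalized symmetries for the vacuum Einstein equations, Commun. Math. Phys. \textbf{176} (1996) 479; announced in Phys. Rev. Lett. \textbf{70} (1993) 3525.

\bibitem{PSC} A. Panagiotopoulos, G. Sparling and M. Christodoulou, Incompleteness theorems for observables in general relativity, arXiv:2305.04818.

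\bibitem{NS} M. Niedermaier and M. Sedighi Jafari, Gravitational observables from a post-Carrollian expansion, arXiv:2611.14644.

\bibitem{BDF} R. Brunetti, M. D\"utsch and K. Fredenhagen, Perturbative algebraic quantum field theory and the renormalization groups, arXiv:0901.2038.

\bibitem{BDLR} C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner, Properties of field functionals and characterization of local functionals, arXiv:1705.01937.

\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, KIDs are non-generic, Ann. Henri Poincar\'e \textbf{6} (2005) 155, arXiv:gr-qc/0403042.

\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations} (Springer, 1986), Section 2.3.8.

\bibitem{Delay} E. Delay, Natural potentials for TT tensors, divergence-free symmetric tensors and linearised relativistic initial data, arXiv:2611.09303.

\bibitem{GS} H. Gomes and V. Shyam, Extending the rigidity of general relativity, J. Math. Phys. \textbf{57} (2016) 112503.

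\bibitem{Weinberg} S. Weinberg, Infrared photons and gravitons, Phys. Rev. \textbf{140} (1965) B516.

\bibitem{FMM} A. E. Fischer, J. E. Marsden and V. Moncrief, The structure of the space of solutions of Einstein's equations I: one Killing field, Ann. Inst. H. Poincar\'e A \textbf{33} (1980) 147.

\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations} (Oxford University Press, 2009).

\bibitem{Isaacson} R. A. Isaacson, Gravitational radiation in the limit of high frequency I, Phys. Rev. \textbf{166} (1968) 1263.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983).

\end{thebibliography}

\end{document}
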